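\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm,cite}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Pa}{\overline{\mathrm{P}}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{cremark}{Remark}
\numberwithin{equation}{section}

\title{Bounded fluctuations and the sharp range of the CLT for spatial
averages of the KPZ equation with delta initial condition in dimension $d\ge3$}
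\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve the parabolic Anderson model on $\R^d$ with delta initial
condition, driven by a Gaussian noise that is white in time and has a smooth,
compactly supported covariance in space. Let $\mathcal S_{N,t}$ be the centered
average of the KPZ height $\log u(t,\cdot)$ over $[0,N]^d$. We prove that if
$d\ge3$, then $\Var(\mathcal S_{N,t})\asymp t/N$ uniformly in $N\ge t\ge1$,
however strong the noise is. Thus the height, averaged over a fixed set of
directions, has bounded fluctuations as $t\to\infty$, even at strong coupling.
These fluctuations are created by the noise at bounded times. They are
relatively compact in $L^2(\Omega)$, and none of their limit points is Gaussian.
When $N/t$ is bounded below, the central limit theorem holds if and only if
$N/t\to\infty$, with an error $O(\sqrt{t/N})$. For radially decreasing
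covariances in dimension $d\ge5$ we also find the exact condition under which
the averaged fluctuations stay bounded.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

We study the \emph{parabolic Anderson model}
\begin{equation}\label{PAM}
 \partial_tu(t,x)=\tfrac12\Delta u(t,x)+u(t,x)\eta(t,x)
 \quad\text{on }(0,\infty)\times\R^d,\qquad u(0)=\delta_0,
\end{equation}
in the It\^o--Walsh sense. The noise $\eta$ is centered and Gaussian, with
\[
 \E[\eta(t,x)\eta(s,y)]=\delta_0(t-s)f(x-y).
\]
Throughout, $f$ is a nonnegative, nonnegative-definite $C^\infty$ function with
$f(0)>0$. The logarithm of $u$ is the Cole--Hopf solution of the KPZ equation
with narrow wedge initial data. Write $\bm p_t$ for the heat kernel and
$U(t,x):=u(t,x)/\bm p_t(x)$.

Khoshnevisan, Nualart and Pu \cite{KNP} proved that $U(t,\cdot)$ is stationary,
and studied its average over $[0,N]^d$ as $N\to\infty$ with $t$ fixed. If
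\begin{equation}\label{R}
 \mathcal R(f):=\int_0^\infty\d r\int_{[0,1]^d\times[0,1]^d}f(r(x-y))\,\d x\,\d y
\end{equation}
is finite, which forces $d\ge2$, then that average is asymptotically Gaussian
with variance $t\mathcal R(f)/N$. (See \cite[Theorem 1.3]{KNP}, and
\cite[Section 5]{KNP} for this form of the constant.) For space-time white noise
in dimension one, Gu and Pu \cite{GP} found the decay of the covariance of
$\log U(t,\cdot)$ and proved a central limit theorem (CLT) for its averages;
Balan, Chen and Wang \cite{BCW} added a functional version. In these results
time stays bounded, and the limit is that of the linear equation. Gu and Pu
point to the joint limit in space and time as a further problem.

We treat that joint limit for $d\ge3$. In these dimensions \eqref{PAM} has a
phase transition as the size of $f$ grows \cite{MSZ}. For weak noise the height
stays tight, and its large-scale behavior is well understood \cite{DGRZ,CNN}. For
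strong noise the height is expected to fluctuate like a power $t^\chi$, with
$\chi\approx0.18$ when $d=3$ according to simulations \cite{Oliveira}, and
neither the exponent nor a limit law is known. We show that the order of the
fluctuations of the spatial averages can nevertheless be found exactly, and that
it is the same in both phases.

Define
\[
 \mathcal S_{N,t}:=\frac1{N^d}\int_{[0,N]^d}\big[\log u(t,x)-\E\log u(t,x)\big]\,\d x.
\]
It is natural to index the height by the direction $\theta=x/t$. By a \emph{test
function} we mean a bounded Borel function $g$ on $\R^d$ with compact support,
and we set
\[
 Y_t(g):=\int_{\R^d}g(\theta)\big[\log u(t,t\theta)-\E\log u(t,t\theta)\big]\,\d\theta .
\]
Then $\mathcal S_{N,t}=Y_t(I_{N/t})$, where $I_L:=L^{-d}\bm 1_{[0,L]^d}$. Our first
four theorems assume that the noise has finite range:
\begin{equation}\label{A}
 \text{there is $\varrho\ge1$ such that $f(x)=0$ whenever $|x|\ge\varrho$.}
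\end{equation}
There is no restriction on the size of $f$.

\begin{theorem}[$d\ge3$]\label{th:var}
Assume \eqref{A}. For every $m>0$,
\begin{equation}\label{var}
 \Var(\mathcal S_{N,t})\asymp\frac tN\qquad\text{for all $t\ge1$ and $N\ge mt$}.
\end{equation}
Moreover, for every $\varepsilon>0$,
\begin{equation}\label{early}
 \big\|Y_t(g)-\E[Y_t(g)\mid\F_s]\big\|_2^2
 \lesssim s^{-(d-2)/3+\varepsilon}\,\|g\|_{L^2(\R^d)}^2
\end{equation}
for all $t\ge s\ge1$ and all test functions $g$, where $\F_s$ is generated by the
noise up to time $s$. In particular, $\sup_{t\ge1}\Var Y_t(g)<\infty$.
\end{theorem}

So the averaged shape at any time $t$ is determined, up to a small error, by the
noise in a time window that does not depend on $t$. The bound \eqref{var} comes
from the following estimate, which holds in every dimension.

\begin{theorem}[$d\ge1$]\label{th:cov}
Assume \eqref{A} and fix $\varepsilon>0$. For all $t\ge1$ and $x\ne0$,
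\[
 1\wedge\frac t{|x|}\lesssim\Cov\big[\log u(t,0),\log u(t,x)\big]
 \lesssim\frac t{|x|}+\Big(\frac t{|x|}\Big)^{2+\varepsilon}.
\]
\end{theorem}

The first term on the right is the fixed-time decay of \cite{GP}. Up to
$\varepsilon$, the second is the decay of the covariance of the Airy$_2$ process
\cite{PS}, written in unscaled variables. It is locally integrable when $d\ge3$,
which is the reason for our condition on the dimension.

Next we describe the fluctuations when $N$ is proportional to $t$.

\begin{theorem}[$d\ge3$]\label{th:limit}
Assume \eqref{A}. Every sequence of times that tends to infinity has a
subsequence along which $Y_t(g)$ converges in $L^2(\Omega)$ for all test functions
$g$. If $g\ge0$ and $\int g=1$, then every such limit $Y_\infty(g)$ satisfies
\begin{equation}\label{tail}
 \lim_{\lambda\to\infty}\lambda^{-2}\log\E\,\e^{\lambda Y_\infty(g)}=\infty,
\end{equation}
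and so is neither constant nor Gaussian. If the field $U(t,\cdot)/U(t,0)$
converges in law in $C(\R^d)$ as $t\to\infty$, then no subsequence is needed.
\end{theorem}

On larger boxes the constant \eqref{R} reappears, with an error bound that is
uniform in time. Let $d_{\rm W}$ be the quadratic Wasserstein distance.

\begin{theorem}[$d\ge3$]\label{th:clt}
Assume \eqref{A}. For all $N\ge t\ge1$,
\begin{equation}\label{clt}
 d_{\rm W}\Big(\sqrt{N/t}\;\mathcal S_{N,t}\,,\ {\rm N}(0,\mathcal R(f))\Big)\lesssim\sqrt{t/N}.
\end{equation}
If $t_n\to\infty$ and $\inf_nN_n/t_n>0$, then
$\mathcal S_{N_n,t_n}/\sqrt{\Var(\mathcal S_{N_n,t_n})}$ converges in law to
${\rm N}(0,1)$ if and only if $N_n/t_n\to\infty$.
\end{theorem}

In higher dimensions we can allow long-range noise. The condition
$\mathcal R(f)<\infty$, which \cite{KNP} introduced for a fixed time, then decides
the behavior at large times.

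\begin{theorem}[$d\ge5$]\label{th:long}
Suppose that $f(x)=F(|x|)$ with $F$ nonincreasing, and let $g\ge0$ be a test
function with $\int g=1$. Then $\sup_{t\ge1}\Var Y_t(g)<\infty$ if and only if
$\mathcal R(f)<\infty$. In that case the conclusions of Theorem \ref{th:limit} hold.
\end{theorem}

For the smoothed Riesz kernel $f(x)=(1+|x|^2)^{-\beta/2}$ the threshold is
$\beta=1$. When $\beta$ is slightly larger than $1$, the averages have bounded
variance while the variance at a point grows like a power of $t$; see Remark
\ref{rem:riesz}, and Lacoin \cite{Lacoin} for earlier results on such covariances.

\begin{cremark}
Theorem \ref{th:var} shows that the starting point can be located with bounded
error from an arbitrarily narrow cone of directions at an arbitrarily late time.
Let $u_a$ start from $\delta_a$, and let
$g(\theta)=c\,\theta\bm1_{\{|\theta|\le\varepsilon\}}$, with $c$ chosen so that
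$\int g(\theta)\,(a\cdot\theta)\,\d\theta=a$ for all $a$. Since $g$ is odd and
$\log\bm p_t(t\theta-a)-a\cdot\theta$ is even in $\theta$, stationarity shows that
$\int g(\theta)\log u_a(t,t\theta)\,\d\theta-a$ has the law of $Y_t(g)$.
\end{cremark}

\begin{cremark}
Two questions are not settled here. First, we do not prove that
$U(t,\cdot)/U(t,0)$ converges in law. That is a weak form of the one force--one
solution principle conjectured by Bakhtin and Khanin \cite{BK}, and without it
Theorem \ref{th:limit} gives convergence only along subsequences. Second, for
$d=2$ we obtain only $\Var Y_t(g)\lesssim t^\varepsilon$. For $d=1$ the variance is
unbounded. See Remark \ref{rem:low}.
\end{cremark}

Let us explain the proofs. Suppose that the noise at times of order $s$ changes
the height by $s^\chi$, and that the associated directed polymer has then strayed
by $s^\xi$ from a straight line. Directions more than $s^{\xi-1}$ apart use different
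parts of that noise, so it contributes about $s^{2\chi-d(1-\xi)}$ to $\Var Y_t(g)$.
With the classical bounds $\chi\le1/2$ and $\xi\le3/4$ \cite{NP,Mejane}, this is
summable over dyadic $s$ only when $d\ge5$. To reach $d=3$ one needs a definite
gain, namely $\chi<3/7$ if $\xi=(1+\chi)/2$. Gains by an unspecified small power
were obtained recently for rotationally invariant first-passage percolation
\cite{BSS,ABR}. We prove what we need with the values $1/3$ and $2/3$, in a form
that is local in time and uniform in $t$ (Propositions \ref{pr:wander} and
\ref{pr:block}).

The starting point is a Gaussian integration by parts, which Gu and Quastel
\cite{GQ} used to prove the invariance of white noise in dimension one. It bounds
height increments by the time integral of $\nabla f(X_r-X'_r)$ along two polymers.
Gu and Quastel exchange the two paths when they first meet, and so find a
cancellation; related identities between covariance and coalescence are in
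\cite{GQX,RSZZ}. In higher dimensions the paths never meet. Instead we follow the
likelihood ratio for exchanging their futures, which is a martingale. A
cross-ratio estimate in the spirit of Birkhoff \cite{Birkhoff} then bounds the
integral by a telescoping one (Proposition \ref{pr:exchange}). The use of the
Clark--Ocone formula for the covariance follows \cite{GP}.

Section \ref{sec:pre} collects the tools from Gaussian analysis, and Section
\ref{sec:poly} contains the estimates on the polymer. Theorems \ref{th:var} and
\ref{th:cov} are proved in Section \ref{sec:var}, and the other three theorems in
Sections \ref{sec:limit}--\ref{sec:long}. Two regularity lemmas are deferred to the
Appendix.

As for notation, $|x|$ is the Euclidean norm and $\|\cdot\|_k$ is the $L^k$ norm of
a random variable. The relation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means
$a\lesssim b\lesssim a$. Constants may depend on $d$, on $f$ and on parameters that
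have been fixed, such as $\varepsilon$. They never depend on $t$ or $N$.

\section{Preliminaries}\label{sec:pre}

\subsection{The Feynman--Kac formula and shear invariance}

Let $\HH_0$ be the Hilbert space generated by finite signed measures with
$\langle\mu,\nu\rangle:=\iint f(x-y)\,\mu(\d x)\nu(\d y)$. The noise is an isonormal
Gaussian process $W$ over $\HH:=L^2(\R_+;\HH_0)$, and $D$ denotes its Malliavin
derivative \cite{Nualart}. Because $f$ is smooth and nonnegative-definite, it is
even, $f\le f(0)$, and all of its derivatives are bounded. Hence
$x\mapsto\delta_x\in\HH_0$ is smooth with bounded derivatives.

Fix $t\ge1$. A \emph{path} is a bounded Borel map $[0,t]\to\R^d$; it need not be
continuous. For a path $X$, let $\eta_{r,r'}(X)$ be the value of $W$ at
$s\mapsto\bm1_{[r,r']}(s)\delta_{X_s}$, and let $\eta(X):=\eta_{0,t}(X)$. Define
\[
 \U_{r,r'}(x,y):=\E_B\,\e^{\eta_{r,r'}(B)-(r'-r)f(0)/2},\qquad
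 Z_{r,r'}(x,y):=\bm p_{r'-r}(y-x)\,\U_{r,r'}(x,y),
\]
where $\E_B$ averages over a Brownian bridge $B$ from $(r,x)$ to $(r',y)$. The
Feynman--Kac formula states that $U(t,x)=\U_{0,t}(0,x)$; see \cite{HN} and
\cite[Section 3]{KNP}.

Let $b$ be a Brownian bridge from $(0,0)$ to $(t,0)$. For a path $\phi$, define a
free energy and a polymer measure by
\[
 H(\phi):=\log\E_b\,\e^{\eta(b+\phi)-tf(0)/2},\qquad
 Q_\phi[G(X)]:=\E_b\big[G(b+\phi)\,\e^{\eta(b+\phi)-tf(0)/2-H(\phi)}\big].
\]
By Jensen's inequality, $\e^{H(\phi)}$ has moments of all positive and negative
orders. For the straight path $\lambda_\theta(r):=r\theta$ we write
$H_\theta:=H(\lambda_\theta)=\log U(t,t\theta)$, so that
$Y_t(g)=\int g(\theta)(H_\theta-\E H_\theta)\,\d\theta$.

Given a path $\psi$, translation by $\psi_r$ at each time $r$ is a unitary map of
$\HH$. It induces a law-preserving map of random variables that sends $\eta(X)$
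to $\eta(X+\psi)$. This map commutes with conditioning on the noise in any set of
times, and it fixes the noise at times where $\psi$ vanishes. We refer to the
following consequences as \emph{shear invariance}.
\begin{itemize}
\item[(S1)] The law of $\{H(\phi+\psi)\}_\phi$ does not depend on $\psi$.
\item[(S2)] The averaged law $\E\,Q_\phi(X-\phi\in\cdot)$ does not depend on $\phi$.
\item[(S3)] The conditional expectation of $H(\phi)$, given the noise in a set of
times, depends only on the restriction of $\phi$ to that set.
\end{itemize}
We write $\Pa:=\E\,Q_0$ for the law in (S2). Norms such as $\|X_r\|_k$ are taken
under $\Pa$. The law of the noise, and hence $\Pa$, is also invariant under the time
reversal $r\mapsto t-r$.

\subsection{The Clark--Ocone formula}

The chain rule gives $D_rH(\phi)=Q_\phi(X_r\in\cdot)$. This is a probability
measure, so its squared norm in $\HH_0$ is at most $f(0)$. Set
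$K_r^\theta:=\E[D_rH_\theta\mid\F_r]$. According to the Clark--Ocone formula
\cite[Proposition 6.3]{CKNP}, $H_\theta-\E H_\theta$ is the It\^o--Walsh integral of
$K^\theta$. For $0\le s\le s'\le t$, let
$H_\theta^{s,s'}:=\E[H_\theta\mid\F_{s'}]-\E[H_\theta\mid\F_s]$. The It\^o isometry and
shear invariance yield
\begin{equation}\label{c}
 \Cov\big(H_\theta^{s,s'},H_{\theta'}^{s,s'}\big)=c_{s,s'}(\theta-\theta'),
 \quad\text{where}\quad
 c_{s,s'}(\theta):=\int_s^{s'}\E\langle K_r^\theta,K_r^0\rangle\,\d r.
\end{equation}
Note that $0\le c_{s,s'}(\theta)\le c_{s,s'}(0)\le(s'-s)f(0)$.

\begin{lemma}\label{lem:K}
Let $f^*(a):=\sup_{|x|\ge a}f(x)$ and $f_*(a):=\inf_{|x|\le a}f(x)$. For $0<r<t$,
$\theta\in\R^d$ and $a>0$,
\begin{align}
 \E\langle K_r^\theta,K_r^0\rangle&\le f^*(r|\theta|/2)+2f(0)\,\Pa\{|X_r|>r|\theta|/4\},\label{K:up}\\
 \E\langle K_r^\theta,K_r^0\rangle&\ge f_*(r|\theta|+2a)\,\big(1-2\Pa\{|X_r|>a\}\big).\label{K:low}
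\end{align}
\end{lemma}

\begin{proof}
The left side is the mean of $f(x-y)$ under the probability measure
$\E[K_r^\theta\otimes K_r^0]$. By (S2), both $x-r\theta$ and $y$ have the law of $X_r$
under $\Pa$. If both have norm at most $a$, then $|x-y-r\theta|\le2a$. This gives
\eqref{K:low}, and also \eqref{K:up} when we take $a=r|\theta|/4$.
\end{proof}

\subsection{Gaussian integration by parts}

We need two bounds on $\Gamma(\phi):=H(\phi)-H(0)$.

\begin{lemma}\label{lem:conc}
If $\phi$ vanishes outside an interval of length $h$, then
$\P\{|\Gamma(\phi)|>a\}\le4\e^{-a^2/(8f(0)h)}$ for all $a>0$.
\end{lemma}

\begin{proof}
Condition on the noise outside the interval. By (S3), $H(\phi)$ and $H(0)$ have the
same conditional mean. Their derivatives with respect to the remaining noise
have squared norm at most $f(0)h$. By Gaussian concentration, each differs from
that mean by more than $a/2$ with probability at most $2\e^{-a^2/(8f(0)h)}$.
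\end{proof}

The second bound is a moment version of the computation in \cite[Section 3]{GQ}.
Define
\[
 J_r(\phi,\psi):=\iint\nabla f(X_r-X'_r)\,Q_\phi(\d X)\,Q_\psi(\d X').
\]
Since $\nabla f$ is odd, $J_r(\phi,\phi)=0$.

\begin{lemma}\label{lem:ibp}
For every path $\phi$ and every integer $k\ge1$,
\begin{equation}\label{ibp}
 \|\Gamma(\phi)\|_{2k}^2\le4k\sup_{a,a'\in[0,1]}
 \Big\|\int_0^t|\phi_r|\,|J_r(a\phi,a'\phi)|\,\d r\Big\|_k.
\end{equation}
Consequently, for all paths $\phi$ and $\psi$,
\begin{equation}\label{ibp0}
 \|H(\phi)-H(\psi)\|_{2k}^2\le4k\,\sup|\nabla f|\int_0^t|\phi_r-\psi_r|\,\d r.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta(X):=\partial_a\eta(X+a\phi)|_{a=0}$. This is a Wiener integral, and
\[
 \E[\zeta(X)\eta(X')]=\int_0^t\phi_r\cdot\nabla f(X_r-X'_r)\,\d r.
\]
The map $a\mapsto H(a\phi)$ is continuously differentiable in every $L^p(\Omega)$,
with derivative $Q_{a\phi}[\zeta(X)]$. So, with $\Gamma=\Gamma(\phi)$,
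\[
 \E\,\Gamma^{2k}=\int_0^1\E_b\,\E\Big[\zeta(b+a\phi)\;\Gamma^{2k-1}\,
 \e^{\eta(b+a\phi)-tf(0)/2}\,\e^{-H(a\phi)}\Big]\d a.
\]
For fixed $b$ and $a$, apply $\E[W(h)G]=\E\langle h,DG\rangle_\HH$ with
$W(h)=\zeta(b+a\phi)$. There are three factors to differentiate. The first
exponential contributes nothing, because $\nabla f(0)=0$. The second contributes
nothing after we average over $b$, because $J_r(a\phi,a\phi)=0$. What remains is
\[
 \E\,\Gamma^{2k}=(2k-1)\int_0^1\E\Big[\Gamma^{2k-2}\int_0^t
 \phi_r\cdot\big(J_r(a\phi,\phi)-J_r(a\phi,0)\big)\,\d r\Big]\d a.
\]
H\"older's inequality gives \eqref{ibp}, and \eqref{ibp0} follows from (S1).
\end{proof}

\section{Displacement of the polymer}\label{sec:poly}

\subsection{A first bound}

For $0\le r_0<r_1<r_2\le t$, set $h:=r_2-r_0$,
\[
 v:=\frac{(r_1-r_0)(r_2-r_1)}h\le\frac h4,\qquad
 \Delta:=X_{r_1}-\frac{r_2-r_1}hX_{r_0}-\frac{r_1-r_0}hX_{r_2}.
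\]
The \emph{tent} with apex $z\in\R^d$ is the continuous path that vanishes outside
$(r_0,r_2)$, equals $z$ at $r_1$, and is affine on $[r_0,r_1]$ and on $[r_1,r_2]$. If
$\phi$ is this tent, then the Cameron--Martin formula for $b$ gives
\begin{equation}\label{CM}
 \e^{\Gamma(\phi)}=Q_0\big[\e^{z\cdot\Delta/v-|z|^2/(2v)}\big].
\end{equation}
Take $z=an$, with $a>0$ and $n$ a unit vector. Markov's inequality yields
$Q_0(n\cdot\Delta\ge a)\le\e^{\Gamma(\phi)-2a^2/h}$, and therefore
\begin{equation}\label{tent}
 \Pa\{n\cdot\Delta\ge a\}\le\e^{-a^2/h}+\P\{\Gamma(\phi)>a^2/h\}.
\end{equation}
This is the usual link between height and displacement \cite{NP,Mejane}.

\begin{lemma}\label{lem:crude}
There is $C$ such that, for all $k\ge1$ and $0\le r<r+h\le t$,
\[
 \|X_{r+h}-X_r\|_k\le C\sqrt k\,\big(h^{1/2}+h^{3/4}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{tent} and Lemma \ref{lem:conc},
$\Pa\{n\cdot\Delta\ge a\}\le\e^{-a^2/h}+4\e^{-a^4/(8f(0)h^3)}$ whenever $r_2-r_0=h$. Hence
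\begin{equation}\label{Delta}
 \|\Delta\|_k\le C\sqrt k\,\big(h^{1/2}+h^{3/4}\big).
\end{equation}
Starting from $T_0:=[r,r+h]$, build intervals $T_0\subset T_1\subset\cdots$ as follows.
Move the right endpoint so as to double the length, and repeat until it reaches
$t$, truncating the last step. Then do the same with the left endpoint until it
reaches $0$. We have $|T_{j+1}|\le2|T_j|$ and $|T_j|\ge2^{j-2}h$. The mean velocities of
$X$ on $T_j$ and $T_{j+1}$ differ by $\pm\Delta_j/|T_j|$, where $\Delta_j$ is formed from the
three endpoints of these two intervals. The mean velocity on $[0,t]$ is zero. So
$|X_{r+h}-X_r|\le h\sum_j|\Delta_j|/|T_j|$, and \eqref{Delta} completes the proof.
\end{proof}

\subsection{Exchanging two polymers}

The next proposition is the main estimate of the paper. Two polymers can stay
close for a time of order $h$, yet they are nearly exchangeable during almost all
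of that time.

\begin{proposition}\label{pr:exchange}
Assume \eqref{A}, and fix $\ell,k\ge1$ and $\varepsilon>0$. Let $h\ge1$ and let
$T\subset[0,h\wedge t]$ be an interval. Suppose that, on $T$, the paths $\phi$ and $\psi$
are affine, have speed at most $\ell$, and have norm at most $\ell h$. Then
\[
 \Big\|\int_T|J_r(\phi,\psi)|\,\d r\Big\|_k\lesssim h^\varepsilon,
\]
uniformly in $t$, $h$, $T$, $\phi$ and $\psi$.
\end{proposition}

\begin{proof}
Since $J_r$ is bounded, we may assume that $h$ is large, and it suffices to
integrate over the set $T'$ of those $r\in T$ at distance more than $1$ from the
endpoints of $T$. Let $(X,X')$ have the law $\Q:=Q_\phi\otimes Q_\psi$. In Steps 1--3 the
noise is fixed. The identities there hold a.s.\ for each $r$ and almost all values
of the space variables, which is enough by Fubini's theorem.

\emph{Step 1: The densities.} If $\phi$ has velocity $w$ on $T$, and
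$\gamma_r(x):=\e^{w\cdot x-r|w|^2/2}$, then
\[
 \bm p_{r'-r}\big(x'-\phi_{r'}-x+\phi_r\big)=\bm p_{r'-r}(x'-x)\,\gamma_{r'}(x')/\gamma_r(x)
 \qquad\text{for $r<r'$ in $T$}.
\]
By this and the Markov property of $b$, there are positive functions $\alpha_r$ and
$\omega_r$, defined for $r$ in the interior of $T$, such that $X_r$ has density
$\alpha_r\omega_r$ and $(X_r,X_{r'})$ has density
\[
 \alpha_r(x)\,Z_{r,r'}(x,x')\,\omega_{r'}(x').
\]
Up to normalization, $\alpha_r\gamma_r$ and $\omega_r/\gamma_r$ are the partition functions
before and after time $r$. Comparing marginals gives
\begin{equation}\label{harm}
 \omega_r(x)=\int Z_{r,r'}(x,x')\omega_{r'}(x')\,\d x',\qquad
 \alpha_{r'}(x')=\int\alpha_r(x)Z_{r,r'}(x,x')\,\d x.
\end{equation}
The same holds for $X'$, with other functions $\alpha',\omega'$ but the same kernel $Z$.

\emph{Step 2: The exchange ratios.} Define
\[
 M_r:=\frac{\omega'_r(X_r)\,\omega_r(X'_r)}{\omega_r(X_r)\,\omega'_r(X'_r)},\qquad
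 M^*_r:=\frac{\alpha'_r(X_r)\,\alpha_r(X'_r)}{\alpha_r(X_r)\,\alpha'_r(X'_r)},\qquad
 E_r:=\{|X_r-X'_r|\le\varrho\}.
\]
The product $M_rM_r^*$ is the density of the law of $(X'_r,X_r)$ with respect to that
of $(X_r,X'_r)$. Since $\nabla f$ is odd and $E_r$ is symmetric,
\[
 2J_r(\phi,\psi)=\Q\big[\nabla f(X_r-X'_r)(1-M_rM_r^*);E_r\big]
 \quad\text{and}\quad\Q[1-M_rM_r^*;E_r]=0.
\]
By the second identity, $\Q[|1-M_rM_r^*|;E_r]=2\Q[(1-M_rM_r^*)_+;E_r]$. Also
$(1-xy)_+\le(1-x)_++(1-y)_+$ for $x,y\ge0$. Therefore
\begin{equation}\label{J}
 |J_r(\phi,\psi)|\le\sup|\nabla f|\;\Big(\Q[(1-M_r)_+;E_r]+\Q[(1-M^*_r)_+;E_r]\Big).
\end{equation}
We treat the first term. The second is the same with time reversed, that is, with
$\alpha$ and $r-1$ in place of $\omega$ and $r+1$.

\emph{Step 3: A telescoping bound.} Write $Z:=Z_{r,r+1}$, and let $\Q_r$ denote $\Q$
conditioned on $(X_r,X'_r)=(x,y)$. Under $\Q_r$ the pair $(X_{r+1},X'_{r+1})$ has density
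\[
 q(x',y')=\frac{Z(x,x')Z(y,y')\,\omega_{r+1}(x')\,\omega'_{r+1}(y')}{\omega_r(x)\,\omega'_r(y)}.
\]
From \eqref{harm} we get $\Q_r[M_{r+1}]=M_r$. Regard $M_{r+1}$ as a function
$\mu(x',y')$. Then $\mu(y',x')=1/\mu(x',y')$ and
\[
 q(y',x')=q(x',y')\,\mu(x',y')\,\kappa,\qquad\text{where}\quad
 \kappa:=\frac{Z(x,y')Z(y,x')}{Z(x,x')Z(y,y')}.
\]
Interchanging $x'$ and $y'$ in $\iint q\,(\mu-1)_+$ gives
\begin{equation}\label{swap}
 \Q_r[(M_{r+1}-1)_+]=\Q_r[\kappa\,(1-M_{r+1})_+].
\end{equation}
Put $G_r:=M_r\wedge1-\Q_r[M_{r+1}\wedge1]$, which is nonnegative by Jensen's
inequality. If $M_r\le1$, then $G_r=\Q_r[(M_{r+1}-1)_+]$, and so \eqref{swap} implies
\[
 1-M_r\le\Q_r[(1-M_{r+1})_+]\le h^\varepsilon G_r+\Q_r(\kappa<h^{-\varepsilon}).
\]
Let $\mathcal A_r:=\Q[M_r\wedge1]$ and $B_r:=E_r\cap\{\kappa<h^{-\varepsilon}\}$. Integrating
the last display over $E_r\cap\{M_r\le1\}$, and using $G_r\ge0$ elsewhere, we find
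\[
 \Q[(1-M_r)_+;E_r]\le h^\varepsilon(\mathcal A_r-\mathcal A_{r+1})+\Q(B_r).
\]
As $0\le\mathcal A_r\le1$, the integral of $\mathcal A_r-\mathcal A_{r+1}$ over the interval $T'$
is at most $1$. Hence
\begin{equation}\label{tele}
 \int_{T'}\Q[(1-M_r)_+;E_r]\,\d r\le h^\varepsilon+\int_{T'}\Q(B_r)\,\d r.
\end{equation}

\emph{Step 4: The exceptional event.} The heat kernels contribute
$-(x-y)\cdot(x'-y')$ to $\log\kappa$. The rest of $\log\kappa$ consists of four terms
$\pm\log\U_{r,r+1}$. Suppose that $|x-y|\le\varrho$ and that
\begin{itemize}
\item[(i)] the points $x,y,x',y'$ have norm at most $(\ell+1)h$;
\item[(ii)] $|x'-x|$ and $|y'-y|$ are at most $\ell+\frac{\varepsilon}{8\varrho}\log h$;
\item[(iii)] $|\log\U_{r,r+1}(z,z')|\le\frac\varepsilon8\log h$ whenever $|z|,|z'|\le(\ell+1)h$.
\end{itemize}
Then $|\log\kappa|\le\varrho(\varrho+2\ell)+\frac34\varepsilon\log h\le\varepsilon\log h$ for large
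$h$. So one of (i)--(iii) fails on $B_r$. By (S2) and Lemma \ref{lem:crude}, under
$\E\,\Q$ the probability that (i) or (ii) fails is at most $C\e^{-(\log h)^2/C}$. By
Lemma \ref{lem:kernel}, (iii) fails with probability at most
$Ch^{2d}\e^{-(\log h)^2/C}$. It follows that
$\|\Q(B_r)\|_k\le(\E\,\Q(B_r))^{1/k}\lesssim1/h$. Since $|T'|\le h$, the proposition
follows from \eqref{J} and \eqref{tele}.
\end{proof}

\subsection{An improved bound}

\begin{proposition}\label{pr:wander}
Assume \eqref{A}, and fix $k\ge1$ and $\delta\in(0,1/3)$. Then
$\|X_r\|_k\lesssim r^{2/3+\delta}$ for all $1\le r\le t$.
\end{proposition}

\begin{proof}
Consider $r_0=0$, $r_2=h\in[1,t]$ and $r_1\in[h/4,h/2]$. Let $\phi$ be a tent whose apex
has norm $a:=h^{2/3+\delta}\le h$. Its speed is at most $4$. Apply Proposition
\ref{pr:exchange} on $[0,r_1]$ and on $[r_1,h]$, with $\varepsilon=\delta$. By \eqref{ibp},
$\|\Gamma(\phi)\|_{2p}^2\lesssim ah^\delta$ for each integer $p\ge1$. Thus
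\[
 \P\{\Gamma(\phi)>a^2/h\}\lesssim(h^{2+\delta}/a^3)^p=h^{-2p\delta}.
\]
By \eqref{tent}, $\Pa\{|\Delta|>a\sqrt d\}$ decays faster than any power of $h$.
Together with \eqref{Delta} and the Cauchy--Schwarz inequality, this gives
$\|\Delta\|_k\lesssim h^{2/3+\delta}$.

For $1\le r\le t/2$, choose $m\ge0$ with $2^mr\in(t/4,t/2]$. Compare the mean
velocities on the intervals $[0,r],[0,2r],\dots,[0,2^mr],[0,t]$, as in Lemma
\ref{lem:crude}. We obtain
$\|X_r\|_k\lesssim r\sum_{j\ge0}(2^jr)^{-1/3+\delta}\lesssim r^{2/3+\delta}$. If $r>t/2$, then
$X_r$ has the law of $X_{t-r}$. We use the case just proved when $t-r\ge1$, and Lemma
\ref{lem:crude} otherwise.
\end{proof}

\section{Variance and covariance: proof of Theorems \ref{th:var} and \ref{th:cov}}\label{sec:var}

Recall $c_{s,s'}$ from \eqref{c}. We first estimate the contribution of one dyadic
block of time.

\begin{proposition}[$d\ge1$]\label{pr:block}
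Assume \eqref{A}, and fix $k\ge1$ and $\delta\in(0,1/3)$. For all
$1\le s\le s'\le2s\wedge t$ and $\theta\in\R^d$,
\[
 c_{s,s'}(\theta)\lesssim s^{2/3+2\delta}\big(1+s^{1/3-\delta}|\theta|\big)^{-k}.
\]
\end{proposition}

\begin{proof}
Let $\vartheta:=s^{-1/3+\delta}$. Suppose first that $|\theta|\ge2\varrho\vartheta$. Then
$r|\theta|/2\ge\varrho$ for $r\ge s$, so the first term in \eqref{K:up} vanishes. Take
$p\ge k\vee(2/\delta)$ and use Proposition \ref{pr:wander} with $\delta/2$ in place of
$\delta$. This gives
\begin{equation}\label{far}
 c_{s,s'}(\theta)\lesssim s\Big(\frac{s^{2/3+\delta/2}}{s|\theta|}\Big)^p
 =s^{1-p\delta/2}\Big(\frac\vartheta{|\theta|}\Big)^p\le\Big(\frac\vartheta{|\theta|}\Big)^k.
\end{equation}
It remains to prove that $c_{s,s'}(0)\lesssim s^{2/3+2\delta}$. Choose $\theta$ with
$|\theta|=2\varrho\vartheta$, and let $\phi:=\lambda_\theta\bm1_{[0,s']}$. By (S3),
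$\E[H_\theta-H_0\mid\F_{s'}]=\E[\Gamma(\phi)\mid\F_{s'}]$. So $H^{s,s'}_\theta-H^{s,s'}_0$ is an
orthogonal projection of $\Gamma(\phi)$, and
\[
 2c_{s,s'}(0)-2c_{s,s'}(\theta)=\big\|H^{s,s'}_\theta-H^{s,s'}_0\big\|_2^2
 \le\|\Gamma(\phi)\|_2^2\lesssim s\vartheta\cdot s^\delta=s^{2/3+2\delta}.
\]
In the last inequality we used \eqref{ibp} and Proposition \ref{pr:exchange}, with
$T=[0,s']$, $h=s'$ and $\ell=2\varrho$. Finally, $c_{s,s'}(\theta)\lesssim1$ by \eqref{far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cov}]
The covariance equals $c_{0,t}(\theta)$ with $\theta=x/t$. By \eqref{K:up} and Lemma
\ref{lem:crude},
\[
 c_{0,1}(\theta)\lesssim\int_0^1(1+r|\theta|)^{-2}\,\d r\le|\theta|^{-1}.
\]
Choose $\delta$ so that $(2/3+2\delta)/(1/3-\delta)=2+\varepsilon$, and let $k>2+\varepsilon$.
Cut $[1,t]$ into dyadic blocks. Proposition \ref{pr:block} yields
\[
 c_{1,t}(\theta)\lesssim\sum_{j\ge0}2^{j(2/3+2\delta)}\big(1+2^{j(1/3-\delta)}|\theta|\big)^{-k}
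 \lesssim|\theta|^{-2-\varepsilon}.
\]
For the lower bound, fix $a>0$ with $f_*(3a)>0$. By Lemma \ref{lem:crude} there is
$r_*\in(0,1]$, independent of $t$, such that $\Pa\{|X_r|>a\}\le1/4$ for $r\le r_*$. Then
\eqref{K:low} gives $c_{0,t}(\theta)\ge\frac12f_*(3a)\,(r_*\wedge(a/|\theta|))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:var}]
Average Theorem \ref{th:cov}, with $\varepsilon=1/2$, over pairs of points in $[0,N]^d$.
Since $|x|^{-5/2}$ is locally integrable when $d\ge3$, we get
\[
 1\wedge\frac tN\lesssim\Var(\mathcal S_{N,t})\lesssim\frac tN+\Big(\frac tN\Big)^{5/2},
\]
which implies \eqref{var}. By \eqref{c} and Young's inequality, the left side of
\eqref{early} is
\begin{equation}\label{late}
 \iint g(\theta)g(\theta')\,c_{s,t}(\theta-\theta')\,\d\theta\,\d\theta'
 \le\|g\|_{L^2(\R^d)}^2\int c_{s,t}(\theta)\,\d\theta.
\end{equation}
Proposition \ref{pr:block} with $k=d+1$ shows that
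\begin{equation}\label{L1}
 \int c_{s,s'}(\theta)\,\d\theta\lesssim s^{-(d-2)/3+(d+2)\delta}
 \qquad\text{for }1\le s\le s'\le2s\wedge t.
\end{equation}
The exponent is negative for small $\delta$, and summation over dyadic blocks proves
\eqref{early}. Since $c_{0,1}\le f(0)$, the case $s=1$ also gives
\begin{equation}\label{cont}
 \sup_{t\ge1}\|Y_t(g)\|_2\lesssim\|g\|_{L^1(\R^d)}+\|g\|_{L^2(\R^d)}.
\end{equation}
This completes the proof.
\end{proof}

\begin{remark}\label{rem:low}
When $d=2$, \eqref{L1} gives $\Var Y_t(g)\lesssim t^\varepsilon$ for every $\varepsilon>0$.
Now let $d=1$, $g\ge0$ and $\int g=1$. By Lemma \ref{lem:crude}, for $r\ge1$ the measure
$\bar K_r:=\int g(\theta)K_r^\theta\,\d\theta$ has expected mass at least $1/2$ on an interval
of length $Cr$. Cut that interval into $O(r)$ pieces on each of which
$f(x-y)\ge f(0)/2$. The Cauchy--Schwarz inequality gives
$\E\langle\bar K_r,\bar K_r\rangle\gtrsim1/r$, and so $\Var Y_t(g)\gtrsim\log t$.
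\end{remark}

\section{Non-Gaussian limits: proof of Theorem \ref{th:limit}}\label{sec:limit}

In this section we use \eqref{A} and $d\ge3$ only through the following consequence
of \eqref{early}: for every test function $g$,
\begin{equation}\label{uniform}
 \lim_{s\to\infty}\,\sup_{t\ge s}\big\|Y_t(g)-\E[Y_t(g)\mid\F_s]\big\|_2=0.
\end{equation}
Let $V_\tau:=U(\tau,\cdot)/U(\tau,0)$. For a positive continuous function $w$ on $\R^d$, set
\begin{equation}\label{bracket}
 [w]:=\sup_{y\in\R^d}\frac{|\log w(y)|}{(1+|y|)^{3/2}},\qquad
 \Lambda(\sigma,w):=\log\int\bm p_\sigma(y)w(y)\,\d y.
\end{equation}
Fix an integer $s\ge2$. For $\sigma\in[s/2,s]$, Jensen's and Young's inequalities give
\begin{equation}\label{Lambda}
 |\Lambda(\sigma,w)|\le C_s(1+[w])^4.
\end{equation}
For each $R$, dominated convergence shows that $\Lambda$ is continuous on
$[s/2,s]\times\{[w]\le R\}$ with respect to locally uniform convergence of $w$.

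For $t\ge2s$, let $\sigma_t:=s(t-s)/t\in[s/2,s]$. Conditioning $b$ on $b_s$ gives
\begin{equation}\label{split}
 H_0=\Lambda\big(\sigma_t,U(s,\cdot)V\big)+\log\U_{s,t}(0,0),\qquad
 V(y):=\frac{\U_{s,t}(y,0)}{\U_{s,t}(0,0)}.
\end{equation}
The field $\U_{s,t}$ is independent of $\F_s$, and by time reversal $V$ has the law of
$V_{t-s}$.

\begin{proof}[Proof of Theorem \ref{th:limit} (part 1): Convergence]
Let $t_n\to\infty$. By Lemma \ref{lem:ratio} and a diagonal argument, we may pass to a
subsequence along which $\log V_{t_n-s}$ converges in law in $C(\R^d)$ for every integer
$s\ge2$. If $V_\tau$ converges in law as $\tau\to\infty$, then this holds along every
sequence, with no extraction.

Fix $s$. By \eqref{split}, $\E[H_0\mid\F_s]$ differs by a constant from
$\Psi_t(U(s,\cdot))$, where
\[
 \Psi_t(w):=\E\,\Lambda(\sigma_t,wV_{t-s}).
\]
The moments of $[V_{t-s}]$ are bounded uniformly in $t$, by Lemma \ref{lem:ratio}. So the
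continuity of $\Lambda$ and \eqref{Lambda} imply that $\Psi_{t_n}(w)$ converges whenever
$[w]<\infty$, and that $|\Psi_t(w)|\le C_s(1+[w])^4$. Since $[U(s,\cdot)]$ has all moments,
$\Psi_{t_n}(U(s,\cdot))$ converges in $L^2(\Omega)$. Hence so does $\E[H_0\mid\F_s]-\E H_0$.

The variable $\E[H_\theta\mid\F_s]-\E H_\theta$ is the image of the last one under the shear
by $\lambda_\theta\bm1_{[0,s]}$, which does not depend on $t$. It therefore converges in
$L^2(\Omega)$, uniformly in $\theta$. Integrating against $g$, we see that
$\E[Y_{t_n}(g)\mid\F_s]$ converges for every integer $s\ge2$. By \eqref{uniform},
$Y_{t_n}(g)$ is a Cauchy sequence in $L^2(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:limit} (part 2): The upper tail]
Let $g\ge0$ and $\int g=1$. Fix an integer $s\ge2$. For $a>0$, let $\P_a$ have density
$\exp\{a\,\eta_{0,s}(0)-a^2sf(0)/2\}$ with respect to $\P$. This change of measure adds
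$a\int_0^sf(X_r)\,\d r$ to $\eta(X)$, and its relative entropy is $a^2sf(0)/2$. Choose
$\varrho_0>0$ with $f_*(\varrho_0)\ge f(0)/2$, and let
\[
 A_\theta:=\{|X_r+r\theta|\le\varrho_0\text{ for all }r\le s\}.
\]
By shear invariance, for $t\ge2s$,
\begin{equation}\label{gain}
 \E_aH_\theta-\E H_\theta=\E\log Q_0\Big[\e^{a\int_0^sf(X_r+r\theta)\,\d r}\Big]
 \ge\frac{asf(0)}2+\E\log Q_0(A_\theta).
\end{equation}
In the notation of \eqref{split},
\[
 \log Q_0(A_\theta)=\log\E_b\Big[\bm1_{A_\theta}(b)\,\e^{\eta_{0,s}(b)-sf(0)/2}\,V(b_s)\Big]
 -\Lambda\big(\sigma_t,U(s,\cdot)V\big).
\]
Stationarity gives $\E\log V(y)=0$. So, by Jensen's inequality, the first term has
mean at least $\log\P_b(A_\theta)-sf(0)/2$. The law of $b$ on $[0,s]$ has density
$\bm p_{t-s}(b_s)/\bm p_t(0)\ge\e^{-|b_s|^2/(2s)}$ with respect to Wiener measure. Hence
$\P_b(A_\theta)$ is bounded below, uniformly in $t\ge2s$ and in $\theta$ in the support of
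$g$. The mean of the second term is bounded by \eqref{Lambda} and Lemma
\ref{lem:ratio}. Thus \eqref{gain} gives
\[
 \E_aY_t(g)\ge\tfrac12asf(0)-C_{s,g}\qquad\text{for all $t\ge2s$ and $a>0$}.
\]
The density of $\P_a$ is in $L^2(\Omega)$, so the same bound holds for $Y_\infty(g)$. By
Jensen's inequality under $\P_a$, with $a=\lambda/2$,
\[
 \log\E\,\e^{\lambda Y_\infty(g)}\ge\lambda\,\E_aY_\infty(g)-\tfrac12a^2sf(0)
 \ge\tfrac18\lambda^2sf(0)-C_{s,g}\lambda.
\]
Since $s$ is arbitrary, \eqref{tail} follows.
\end{proof}

\section{The Gaussian regime: proof of Theorem \ref{th:clt}}\label{sec:clt}

\begin{proof}[Proof of Theorem \ref{th:clt}]
Let $L:=N/t\ge1$. We compare $\mathcal S_{N,t}=Y_t(I_L)$ with the centered Gaussian
variable $\mathcal G_L:=\int I_L(\theta)\,\eta_{0,1}(\lambda_\theta)\,\d\theta$. A change of
variables and \eqref{A} give
\begin{equation}\label{varG}
 L\Var(\mathcal G_L)=\int_0^L\d r\int_{[0,1]^d\times[0,1]^d}f(r(x-y))\,\d x\,\d y
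 =\mathcal R(f)+O(L^{1-d}).
\end{equation}
The difference $\E[\mathcal S_{N,t}\mid\F_1]-\mathcal G_L$ is the It\^o--Walsh integral over
$r\in[0,1]$ of $\int I_L(\theta)(K_r^\theta-\delta_{r\theta})\,\d\theta$. Set
\[
 e_r(\theta):=\E\langle K_r^\theta-\delta_{r\theta},K_r^0-\delta_0\rangle .
\]
We have $\|\delta_x-\delta_0\|_{\HH_0}^2=2(f(0)-f(x))\lesssim|x|^2$. So Lemma \ref{lem:crude}
yields $|e_r(\theta)|\le e_r(0)\lesssim r$ for $r\le1$. If $r|\theta|\ge2\varrho$, expand the inner
product and bound each term as in Lemma \ref{lem:K}, to get
\[
 |e_r(\theta)|\lesssim\Pa\{|X_r|>r|\theta|/4\}\lesssim r^{(d+1)/2}(r|\theta|)^{-d-1}.
\]
Thus $|e_r(\theta)|\lesssim r(1+r|\theta|)^{-d-1}$ for all $\theta$ and $r\le1$. Since $d\ge3$,
\begin{align*}
 \big\|\E[\mathcal S_{N,t}\mid\F_1]-\mathcal G_L\big\|_2^2
 &=\int_0^1\d r\iint I_L(\theta)I_L(\theta')\,e_r(\theta-\theta')\,\d\theta\,\d\theta'\\
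 &\lesssim\int_0^1r\big(1\wedge(rL)^{-d}\big)\,\d r\lesssim L^{-2}.
\end{align*}
Also $\|\mathcal S_{N,t}-\E[\mathcal S_{N,t}\mid\F_1]\|_2^2\lesssim L^{-d}$ by \eqref{early}. Hence
$\sqrt L\,\|\mathcal S_{N,t}-\mathcal G_L\|_2\lesssim L^{-1/2}$, and \eqref{clt} follows from
\eqref{varG}.

If $L_n:=N_n/t_n\to\infty$, then \eqref{clt} gives the convergence of both the law and
the variance of $\sqrt{L_n}\,\mathcal S_{N_n,t_n}$, and hence the CLT. Otherwise
$L_n\to L\in(0,\infty)$ along a subsequence. By \eqref{cont},
$\|Y_{t_n}(I_{L_n}-I_L)\|_2\to0$ along it. By Theorem \ref{th:limit}, along a further
subsequence $\mathcal S_{N_n,t_n}$ converges in $L^2(\Omega)$ to a limit that is neither
constant nor Gaussian. So the CLT fails.
\end{proof}

\section{Long-range noise: proof of Theorem \ref{th:long}}\label{sec:long}

\begin{proof}[Proof of Theorem \ref{th:long}]
By \eqref{R}, $\mathcal R(f)$ is a finite positive multiple of $\int_0^\infty F(r)\,\d r$.
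Suppose that this integral is finite, and let $g$ be any test function, with
support of diameter at most $R$. By \eqref{K:up} and Lemma \ref{lem:crude},
\[
 \E\langle K_r^\theta,K_r^0\rangle\lesssim F(r|\theta|/2)+\big(1+r^{1/4}|\theta|\big)^{-d-1}
 \qquad\text{for $1\le r<t$}.
\]
Therefore, for $t\ge s\ge1$, the left side of \eqref{late} is at most a constant times
\[
 \int_{|\theta|\le R}\frac{\d\theta}{|\theta|}\int_{s|\theta|/2}^\infty F(r)\,\d r
 +\int_s^\infty r^{-d/4}\,\d r.
\]
Since $d\ge5$, this is finite and tends to $0$ as $s\to\infty$. So the variance is
bounded and \eqref{uniform} holds, and Section \ref{sec:limit} applies.

Now suppose that $\int_0^\infty F(r)\,\d r=\infty$, and let $g\ge0$ with $\int g=1$. By Lemma
\ref{lem:crude} there is $C$ such that $\Pa\{|X_r|>Cr^{3/4}\}\le1/4$ for $1\le r\le t$.
Then \eqref{K:low} gives
\begin{equation}\label{long:low}
 c_{0,t}(\theta)\ge\frac12\int_1^tF\big(r|\theta|+2Cr^{3/4}\big)\,\d r.
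\end{equation}
Hence $\Var Y_t(g)\ge\frac12\int_1^tF((R+2C)r)\,\d r$, which tends to infinity with $t$.
\end{proof}

\begin{remark}\label{rem:riesz}
Let $f(x)=(1+|x|^2)^{-\beta/2}$ with $1<\beta<4/3$ and $d\ge5$. Then \eqref{long:low} with
$\theta=0$ gives $\Var\log u(t,0)\gtrsim t^{1-3\beta/4}$ for $t\ge2$, while $\Var Y_t(g)$
stays bounded for every test function $g$.
\end{remark}

\section{Appendix}

The two lemmas below use neither \eqref{A} nor Proposition \ref{pr:exchange}.

\begin{lemma}\label{lem:kernel}
The field $\U_{r,r+1}$ has a continuous version, and there is $C$ such that
\[
 \P\Big\{\sup_{|x|,|y|\le R}|\log\U_{r,r+1}(x,y)|>a\Big\}\le CR^{2d}\e^{-a^2/C}
 \qquad\text{for all $r\ge0$, $R\ge1$ and $a>0$}.
\]
\end{lemma}

\begin{proof}
We may take $r=0$. With $t=1$, we have $\log\U_{0,1}(x,y)=H(\phi)$, where $\phi$ is the
affine path from $x$ to $y$. By (S1) this field is stationary in $(x,y)\in\R^{2d}$. Its
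mean lies in $[-f(0)/2,0]$ by Jensen's inequality, and it has Gaussian tails at each
point by concentration. By \eqref{ibp0}, its increments are sub-Gaussian for the
metric $(|x-x'|+|y-y'|)^{1/2}$. Dudley's inequality \cite[Theorem 8.1.6]{Vershynin}
shows that its supremum in absolute value over a unit cube has Gaussian tails,
and Kolmogorov's criterion gives the continuous version. A union bound over
$O(R^{2d})$ cubes finishes the proof.
\end{proof}

\begin{lemma}\label{lem:ratio}
The laws of $\log V_\tau$, $\tau\ge2$, are tight in $C(\R^d)$. With the notation
\eqref{bracket}, $\sup_{\tau\ge2}\|[V_\tau]\|_k<\infty$ for every $k\ge1$.
\end{lemma}

\begin{proof}
Work with $t=\tau$, and let $|y|\le1$. Write $\lambda_{y/\tau}=\phi+\psi$, where $\psi$ vanishes
on $[0,\tau-1]$ and then moves linearly to $y$. Then $\phi$ is the tent with
$(r_0,r_1,r_2)=(0,\tau-1,\tau)$ and apex $vy$, where $v=(\tau-1)/\tau$. By (S1),
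\[
 \|\log V_\tau(y)\|_k\le\|\Gamma(\phi)\|_k+\|\Gamma(\psi)\|_k.
\]
We have $\|\Gamma(\psi)\|_k\lesssim|y|^{1/2}$ by \eqref{ibp0}. By \eqref{CM} and Jensen's
inequality,
\[
 |\Gamma(\phi)|=\big|\log Q_0[\e^{y\cdot X_{\tau-1}}]-\tfrac12v|y|^2\big|
 \le|y|\big(1+\log Q_0[\e^{|X_{\tau-1}|}]\big).
\]
Since $X_\tau=0$, Lemma \ref{lem:crude} shows that $X_{\tau-1}$ has Gaussian tails under
$\Pa$, uniformly in $\tau$. So $\|\Gamma(\phi)\|_k\lesssim|y|$. By stationarity and the triangle
inequality,
\[
 \|\log V_\tau(y)-\log V_\tau(y')\|_k\lesssim|y-y'|^{1/2}+|y-y'|
 \qquad\text{for all $y,y'\in\R^d$ and $\tau\ge2$}.
\]
Take $k>2d$. Kolmogorov's criterion gives tightness. It also shows that the
supremum of $|\log V_\tau|$ over the unit cube at $z\in\mathbb Z^d$ has $L^k$ norm
$O(1+|z|)$. Hence $\E([V_\tau]^k)\lesssim\sum_{z\in\mathbb Z^d}(1+|z|)^{-k/2}<\infty$.
\end{proof}

\end{document}
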